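\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\HH{\mathbb H}
\newcommand\ZZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\ba{{\bm a}}
\newcommand\bb{{\bm b}}
\newcommand\bd{{\bm d}}
\newcommand\be{{\bm e}}
\newcommand\bu{{\bm u}}
\newcommand\bw{{\bm w}}
\newcommand\bX{{\bm X}}
\newcommand{\0}{\mathbf 0}
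\newcommand{\1}{\mathbf 1}
\newcommand\hsum{\mathop{\boxplus}}

\title{A short proof of the Fundamental theorem\\ of tropical geometry over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Maxwell and Smith's Fundamental theorem for relatively algebraically closed homomorphisms from an algebraically closed field to a hyperfield.
The main step shows, by linear projection, that a variety missing a non-archimedean ball lies in a hypersurface missing the same ball.
The proof treats valuations and fine valuations of every rank at once, and it avoids a gap in the original argument.
As an application, we show that there are no other relatively algebraically closed maps from algebraically closed fields.
\end{abstract}

\section{Introduction}

A variety over an algebraically closed valued field can be tropicalised through its points or through its equations.
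By the Fundamental theorem of tropical geometry, the outcome is the same: every solution of the tropicalised equations, with coordinates in the value group, lifts to a point of the variety.
For hypersurfaces this is Kapranov's theorem, which reduces quickly to one variable.
The difficulty lies in higher codimension.

Hyperfields, in which a sum may take several values, give a common language for lifting statements of this kind.
A valuation is a homomorphism from a field to a hyperfield, and so is the map sending a power series to its leading term.
Both are \emph{relatively algebraically closed} (RAC), meaning that roots of polynomials in one variable lift.
The main theorem of Maxwell and Smith~\cite[Theorem 4.4 and Corollary 4.7]{MaxwellSmith} asserts that this property alone implies the Fundamental theorem.
The purpose of this article is to prove their theorem from the definitions and basic facts about affine varieties.

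\subsection{Our results}

Given a homomorphism $f$ and an ideal $I$, write $f_*(I)$ for the set of polynomials obtained by applying $f$ to the coefficients of the members of $I$.

\begin{theorem*}[\ref{thm:main}]
Let $\FF$ be an algebraically closed field, $\HH$ a hyperfield and $f\colon\FF\to\HH$ a RAC homomorphism.
Every ideal $I\subseteq\FF[X_1,\dots,X_n]$ satisfies
\[
f(V(I))=V(f_*(I))\,.
\]
\end{theorem*}

The projective and torus versions follow at once (Corollary~\ref{cor:versions}).
To describe the proof, put $U=f^{-1}(\1)$.
By Kapranov's theorem and a rescaling, it is enough to enclose each variety missing $U^n$ in a hypersurface missing $U^n$.
Two observations do this.
\begin{itemize}
\item The set of differences $B=U-U$ is an ideal in a valuation ring of $\FF$, and $x\in U$ exactly when $x+x^{-1}-2\in B$ (Proposition~\ref{prop:ball}).
Each claim comes from one product of two linear polynomials.
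So we may replace $U^n$ by the ball $B^n$, which admits linear changes of coordinates.
\item A variety of codimension at least two satisfies a non-zero homogeneous equation.
In suitable coordinates, this equation bounds the last coordinate by the others.
We can then forget the last coordinate without entering the ball, and repeat until the variety is a hypersurface (Lemma~\ref{lem:separation}).
\end{itemize}
No Gr\"obner theory, polyhedral geometry, analytic geometry or model theory is needed, and we assume no result of~\cite{MaxwellSmith}.

The first observation also identifies the maps to which the theorem applies.
This answers~\cite[Question 6.3]{MaxwellSmith} for algebraically closed fields.

\begin{theorem*}[\ref{thm:classification}]
Up to isomorphism of the target, the RAC homomorphisms from an algebraically closed field $\FF$ are the quotient maps $\FF\to\FF/\cO^\times$ and $\FF\to\FF/(1+\fm)$, where $(\cO,\fm)$ is a valuation ring of $\FF$.
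\end{theorem*}

\subsection{Related work}

RAC maps were introduced by Maxwell~\cite{Maxwell} in order to generalise Kapranov's theorem~\cite{EKL}.
Our treatment of hypersurfaces (Lemma~\ref{lem:kapranov}) is the monomial substitution used in~\cite{Maxwell} and~\cite[Theorem 4.1]{MaxwellSmith}.
For ideals, the only earlier argument we know at this level of generality is that of~\cite{MaxwellSmith}.
It cuts the variety with a hypersurface and inducts on dimension.
In the arXiv version, the inductive step passes from one point of a fibre of $f$ to the whole fibre, and Remark~\ref{rem:gap} shows that this inference can fail.

For real-valued valuations, the theorem appears in work of Speyer and Sturmfels~\cite{SS}; see~\cite{Payne,OP} for its history.
Draisma~\cite{Draisma} proved it using affinoid algebras, and Jensen, Markwig and Markwig~\cite{JMM} gave a lifting algorithm over Puiseux series.
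Payne~\cite{Payne} and Maclagan and Sturmfels~\cite{MS} reduce to hypersurfaces by monomial projections, which they choose using the polyhedral structure and dimension of the tropical variety.
Payne also lifts prescribed leading terms, as do Osserman and Payne~\cite{OP} by means of dimension theory over valuation rings.
An o-minimal counterpart has recently been obtained by Baldi and Telek~\cite{BT}.

The idea of projecting to a hypersurface is therefore not ours, and it goes back to Bieri and Groves~\cite{BG}; see also~\cite{HT}.
Our saving comes from using linear projections, whose direction can be read from a single equation with no knowledge of the tropical variety.
The coordinate change is the usual one from Noether normalisation.
The closest argument we know is Mumford's treatment of specialisation~\cite[\S II.8]{Mumford}, which combines normalisation over a valuation ring with the going-down theorem.
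We need neither going-down nor the special fibre of the variety.
Lemma~\ref{lem:separation} can also be viewed as a non-archimedean analogue of the polydisk Nullstellensatz~\cite{BMRS}.
Finally, recovering a valuation from the addition of a hyperfield is in the spirit of Bowler and Su's classification of stringent hyperfields~\cite{BS}, although we do not use that result.

\subsection{Structure of the paper}

Section~\ref{sec:hyperfields} fixes notation and lists the textbook facts that we use.
Section~\ref{sec:rac} treats hypersurfaces and attaches a ball to each RAC map.
Section~\ref{sec:main} contains the projection argument and completes the proof of the Fundamental theorem.
The classification is derived in Section~\ref{sec:classification}, and Section~\ref{sec:questions} raises a question about degrees.

\section{Hyperfields}\label{sec:hyperfields}

A \emph{hyperfield} $\HH$ consists of an abelian group $(\HH^\times,\odot,\1)$, a further absorbing element $\0$, and an addition $\boxplus$ whose values are non-empty subsets of $\HH$.
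The addition is commutative and associative with identity $\0$, and multiplication distributes over it.
Each $a$ has a unique negative $-a$ with $\0\in a\boxplus -a$, and $a\in b\boxplus c$ is equivalent to $c\in a\boxplus -b$.

A \emph{homomorphism} $f\colon\FF\to\HH$ from a field is a multiplicative map with $f(0)=\0$, $f(1)=\1$ and $f(a+b)\in f(a)\boxplus f(b)$.
We apply it to vectors coordinatewise.
It restricts to a group homomorphism $\FF^\times\to\HH^\times$, whose kernel we always denote by $U$.
Thus the fibre of $f$ through $\bw\in\FF^n$ is
\[
\bw U^n:=\{(w_1u_1,\dots,w_nu_n)\mid \bu\in U^n\}\,.
\]
Sums and scalar multiples of subsets of $\FF$ are taken elementwise.

Recall that a \emph{valuation ring} of $\FF$ is a subring $\cO$ containing $a$ or $a^{-1}$ for every $a\in\FF^\times$.
We allow $\cO=\FF$, and we write $\fm$ for the maximal ideal.
If $\FF$ is algebraically closed then so is $\cO/\fm$, which is therefore infinite.

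\begin{example}
For a subgroup $U\subseteq\FF^\times$, the orbits $aU$ with $a\in\FF$ form Krasner's \emph{factor hyperfield} $\FF/U$~\cite{Krasner}, in which $cU\in aU\boxplus bU$ means $c\in aU+bU$.
The quotient map is a homomorphism.
For $U=\cO^\times$ it is the valuation defined by $\cO$.
For $U=1+\fm$ we call it the \emph{fine valuation}; on Puiseux or Hahn series, it records the leading term.
\end{example}

\subsection{Polynomials and varieties}

The \emph{push-forward} of $p=\sum_{\bd\in D}c_\bd\bX^\bd\in\FF[X_1,\dots,X_n]$ is the formal expression $f_*(p)=\hsum_{\bd\in D}f(c_\bd)\odot\bX^\bd$.
Its value at $\bb\in\HH^n$ is a subset of $\HH$, and $\bb$ is a \emph{root} if this subset contains $\0$.
For an ideal $I$, we write $V(I)\subseteq\FF^n$ for its zero set and put
\[
V(f_*(I))=\{\bb\in\HH^n\mid \0\in f_*(p)(\bb)\text{ for all }p\in I\}\,.
\]
For Laurent ideals, $V^\times$ denotes the corresponding set of points with all coordinates non-zero.
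For homogeneous ideals, $PV$ denotes the set of non-zero common roots of the homogeneous members, taken up to scaling.

We use the following facts about affine varieties over an algebraically closed field~\cite[Chapter 1]{Shafarevich}.
`Closed' always refers to the Zariski topology.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:null} A polynomial vanishing on $V(I)$ has a power in $I$.
\item\label{A:dim} A proper closed subset of $\FF^n$ is a finite union of irreducible closed sets of dimension at most $n-1$, and each one of dimension $n-1$ is the zero set of a single polynomial.
The closure of the image of a morphism has dimension at most that of the source.
\item\label{A:finite} A finite morphism maps closed sets to closed sets.
Here \emph{finite} means that the coordinate ring of the source is integral over that of the target.
\end{enumerate}

\section{Relatively algebraically closed homomorphisms}\label{sec:rac}

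In this section, we translate the RAC property into statements about the subgroup $U$.

\begin{definition}[\cite{Maxwell,MaxwellSmith}]
A surjective homomorphism $f\colon\FF\to\HH$ is \emph{relatively algebraically closed} if, for each $p\in\FF[X]$, every root of $f_*(p)$ is the image of a root of $p$.
\end{definition}

\subsection{Kapranov's theorem}

We record the hypersurface case together with a third condition, which does not mention $\HH$.

\begin{lemma}\label{lem:kapranov}
Let $f\colon\FF\to\HH$ be RAC, let $p=\sum_{\bd\in D}c_\bd\bX^\bd\in\FF[X_1,\dots,X_n]$ and let $\bw\in\FF^n$.
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p$ has a zero in $\bw U^n$;
\item $0\in\sum_{\bd\in D}c_\bd\bw^\bd U$;
\item $f(\bw)$ is a root of $f_*(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluating $p$ at the zero shows that (a) implies (b), and applying $f$ shows that (b) implies (c).
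Assume (c).
Choose $\be\in\ZZ_{\geq0}^n$ such that the integers $\bd\cdot\be$ for $\bd\in D$ are distinct, and set
\[
g(T)=p(w_1T^{e_1},\dots,w_nT^{e_n})=\sum_{\bd\in D}c_\bd\bw^\bd\,T^{\bd\cdot\be}\,.
\]
No terms merge, so $f_*(g)(\1)=f_*(p)(f(\bw))\ni\0$.
Hence $g$ has a root $u\in U$ (trivially so if $g=0$), and $p$ vanishes at $(w_1u^{e_1},\dots,w_nu^{e_n})\in\bw U^n$.
\end{proof}

In particular,
\begin{equation}\label{eq:test}
\sum_{\bd\in D} c_\bd\bX^\bd\text{ has a zero in }U^n\quad\Longleftrightarrow\quad 0\in\sum_{\bd\in D} c_\bd U\,.
\end{equation}

\subsection{The ball of a relatively algebraically closed map}

We now apply~\eqref{eq:test} to two polynomials whose zeros are evident.

\begin{proposition}\label{prop:ball}
Let $f\colon\FF\to\HH$ be RAC with $\FF$ algebraically closed, and put $B=U-U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B$ is an ideal, not necessarily proper, of a valuation ring $\cO$ of $\FF$.
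\item An element $x\in\FF^\times$ lies in $U$ if and only if $\theta(x):=x+x^{-1}-2$ lies in $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $0\in B=-B$.
We claim that, for all $a,b\in\FF$,
\begin{equation}\label{eq:prime}
ab\in aB+bB+B\quad\Longrightarrow\quad a\in B\ \text{ or }\ b\in B\,.
\end{equation}
Indeed, the polynomial $(a-X_1+X_2)(b-X_3+X_4)$ has coefficients $ab,\,a,-a,\,b,-b,\,1,-1,\,1,-1$.
The set on the right of~\eqref{eq:test} is therefore $abU+aB+bB+B+B$, which contains $0$ by hypothesis.
So one of the two factors vanishes at a point of $U^4$, proving the claim.

(i) If $a\in B+B$ then $a^2\in aB+aB$, so $a\in B$ by~\eqref{eq:prime}.
Thus $B$ is an additive group, and
\[
\cO=\{a\in\FF\mid aB\subseteq B\}
\]
is a subring of $\FF$.
It contains $U$, hence it contains $B$, and $B$ is an ideal of it.
Suppose that $a\in\FF^\times$ and that neither $a$ nor $a^{-1}$ lies in $\cO$.
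Then there are $x,y\in B$ with $ax\notin B$ and $a^{-1}y\notin B$.
The product of these two elements is $xy\in B$, contradicting~\eqref{eq:prime}.

(ii) If $x\in U$ then $\theta(x)=(x-1)+(x^{-1}-1)\in B$.
Conversely, suppose that $\theta(x)\in B$.
Write $x=y^2$ and $s=y-y^{-1}$.
Then $s^2=\theta(x)\in B$, so $s\in B$ by~\eqref{eq:prime}, and hence $0\in U-sU-U$.
By~\eqref{eq:test}, the polynomial
\[
X^2-sX-1=(X-y)(X+y^{-1})
\]
has a root in $U$.
The square of this root is $x$ or $x^{-1}$, so $x\in U$.
\end{proof}

\section{The Fundamental theorem}\label{sec:main}

In this section, we prove the separation statement for balls and transfer it to the fibres of a RAC map.

\subsection{Separating a variety from a ball}

\begin{lemma}\label{lem:separation}
Let $\cO$ be a valuation ring of an algebraically closed field $\FF$, and let $B\subseteq\cO$ be any ideal.
If a closed set $W\subseteq\FF^n$ is disjoint from $B^n$, then some $q\in\FF[X_1,\dots,X_n]$ vanishes on $W$ and has no zero in $B^n$.
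\end{lemma}
\begin{proof}
We induct on $n$.
If $W$ is empty, take $q=1$.
As $B^n$ contains the origin, this covers $n=0$, and in general $W\neq\FF^n$.
We may assume that $W$ is irreducible, since the polynomials for its components can be multiplied together.
If $\dim W=n-1$, take $q$ to be its defining equation.

Suppose that $\dim W\leq n-2$.
By~\ref{A:dim}, the cone $\{t\ba\mid t\in\FF,\ \ba\in W\}$ is not dense in $\FF^n$.
So a non-zero polynomial vanishes on the cone, and then so do its homogeneous components.
Let $h$ be a non-zero component, of degree $k$; we have $k\geq1$ because $W$ is non-empty.

Scale $h$ so that its coefficients lie in $\cO$ and one of them is $1$.
Then $h(X_1,\dots,X_{n-1},1)$ is non-zero modulo $\fm$.
As $\cO/\fm$ is infinite, there are $c_1,\dots,c_{n-1}\in\cO$ with $h(c_1,\dots,c_{n-1},1)\in\cO^\times$.
The change of coordinates $X_i\mapsto X_i+c_iX_n$ for $i<n$ maps $B^n$ bijectively to itself, so we may assume that
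\begin{equation}\label{eq:monic}
h(0,\dots,0,1)\in\cO^\times\,.
\end{equation}
This value is the coefficient of $X_n^k$ in $h$.
Hence the projection $\pi\colon W\to\FF^{n-1}$ forgetting $X_n$ is finite, and $\pi(W)$ is closed by~\ref{A:finite}.

We claim that $\pi(W)$ is disjoint from $B^{n-1}$.
Otherwise some $\ba\in W$ has $a_1,\dots,a_{n-1}\in B$, and necessarily $a_n\notin B$.
For $i<n$ we then have $a_n\notin a_i\cO$, so $a_i/a_n\in\fm$.
Homogeneity gives
\[
0=h(a_1/a_n,\dots,a_{n-1}/a_n,1)\equiv h(0,\dots,0,1)\pmod{\fm}\,,
\]
contradicting~\eqref{eq:monic}.
By induction, some $q\in\FF[X_1,\dots,X_{n-1}]$ vanishes on $\pi(W)$ and has no zero in $B^{n-1}$.
The same $q$, viewed as a polynomial in $n$ variables, works for $W$.
\end{proof}

\subsection{From balls to fibres}

\begin{theorem}\label{thm:main}
Let $\FF$ be an algebraically closed field, $\HH$ a hyperfield and $f\colon\FF\to\HH$ a RAC homomorphism.
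Every ideal $I\subseteq\FF[X_1,\dots,X_n]$ satisfies
\[
f(V(I))=V(f_*(I))\,.
\]
\end{theorem}
\begin{proof}
Applying $f$ to the equations $p(\ba)=0$ gives $f(V(I))\subseteq V(f_*(I))$.
Now let $\bb\in\HH^n\setminus f(V(I))$.
By Lemma~\ref{lem:kapranov}, it suffices to find $p\in I$ with no zero in $f^{-1}(\bb)$.

Choose $\bw\in f^{-1}(\bb)$, and order the coordinates so that its non-zero entries are $w_1,\dots,w_m$.
The linear embedding
\[
\iota\colon\FF^m\to\FF^n\,,\qquad (x_1,\dots,x_m)\mapsto(w_1x_1,\dots,w_mx_m,0,\dots,0)
\]
maps $U^m$ onto $f^{-1}(\bb)$.
Composition with $\iota$ is a surjection of polynomial rings, so $J=\{p\circ\iota\mid p\in I\}$ is an ideal.
Its zero set $V(J)=\iota^{-1}(V(I))$ is disjoint from $U^m$.

Take $B$ and $\theta$ from Proposition~\ref{prop:ball}.
The coordinatewise map $\theta\colon(\FF^\times)^m\to\FF^m$ is finite, because $X_i$ and $X_i^{-1}$ are roots of $T^2-(\theta(X_i)+2)T+1$.
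Hence $W=\theta\big(V(J)\cap(\FF^\times)^m\big)$ is closed.
It is disjoint from $B^m$, since $\theta^{-1}(B^m)=U^m$.
Let $q$ be the polynomial that Lemma~\ref{lem:separation} provides for $W$, and set
\[
r=(X_1\cdots X_m)^{1+\deg q}\;q\big(\theta(X_1),\dots,\theta(X_m)\big)\,.
\]
This is a polynomial with no zero in $U^m$.
It vanishes on $V(J)\cap(\FF^\times)^m$ and is divisible by $X_1\cdots X_m$, so it vanishes on all of $V(J)$.
By~\ref{A:null}, some power of $r$ equals $p\circ\iota$ with $p\in I$.
This $p$ has no zero in $\iota(U^m)=f^{-1}(\bb)$.
\end{proof}

\begin{corollary}\label{cor:versions}
With $f$ as in Theorem~\ref{thm:main}, every homogeneous ideal $I\subseteq\FF[X_0,\dots,X_n]$ and every Laurent ideal $J\subseteq\FF[X_1^{\pm},\dots,X_n^{\pm}]$ satisfy
\[
f(PV(I))=PV(f_*(I))\qquad\text{and}\qquad f(V^\times(J))=V^\times(f_*(J))\,.
\]
\end{corollary}
\begin{proof}
Both inclusions from left to right follow by applying $f$ to the equations.

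Let $\bb$ represent a point of $PV(f_*(I))$.
For any $p\in I$, the set $f_*(p)(\bb)$ is the hypersum of the sets $f_*(p_j)(\bb)$, where the $p_j\in I$ are the homogeneous components of $p$.
Each of these sets contains $\0$, so $\bb\in V(f_*(I))$.
Theorem~\ref{thm:main} lifts $\bb$ to a point of $V(I)$, which is non-zero because $\bb$ is.

If $\bb\in V^\times(f_*(J))$, then Theorem~\ref{thm:main} lifts $\bb$ to a zero $\ba$ of $J\cap\FF[X_1,\dots,X_n]$.
These polynomials generate $J$, and no coordinate of $\ba$ vanishes, so $\ba\in V^\times(J)$.
\end{proof}

\begin{remark}\label{rem:gap}
The inductive step in the arXiv version of~\cite[Theorem 4.4]{MaxwellSmith} also seeks a member of $I$ with no zero in a given fibre.
It chooses a point $\bw$ of the fibre and some $q\notin I$ with $q(\bw)=0$, and obtains by induction a polynomial $p\in I+\langle q\rangle$ with no zero in the fibre.
Writing $p\equiv\hat p\pmod q$ with $\hat p\in I$, it concludes that $\hat p$ has no zero in the fibre.
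However, $p$ and $\hat p$ are only known to agree where $q$ vanishes.

For example, take the RAC map $\CC\to\CC/\CC^\times$, the ideal $I=\langle X_0\rangle\subseteq\CC[X_0,X_1,X_2]$ and $\bw=[1:1:1]$, so that the fibre is the torus.
The choices
\[
q=X_1^2+X_0X_2-2X_0^2\,,\qquad p=X_1^2\,,\qquad \hat p=p-q=X_0(2X_0-X_2)
\]
meet all the requirements, yet $\hat p$ vanishes at $[1:1:2]$.
Pulling back along a projection, as in Lemma~\ref{lem:separation}, preserves non-vanishing on the whole ball, so this difficulty does not arise there.
\end{remark}

\section{Classifying relatively algebraically closed maps}\label{sec:classification}

We close with two consequences of Section~\ref{sec:rac}, neither of which was used above.
A hyperfield is \emph{stringent} if $a\boxplus b$ is a singleton whenever $a\neq-b$.
In~\cite[Question 6.3]{MaxwellSmith}, Maxwell and Smith ask which hyperfields receive a RAC map from a field, and whether all of them are stringent.

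\begin{proposition}\label{prop:stringent}
If $f\colon\FF\to\HH$ is a RAC homomorphism from any field, then $f$ induces an isomorphism $\FF/U\cong\HH$, and $\HH$ is stringent.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:kapranov} to $aX_1+bX_2-s$ at $\bw=(1,1)$.
It shows that $f(s)\in f(a)\boxplus f(b)$ if and only if $s\in aU+bU$, which gives the isomorphism.
Now let $s,s'\in aU+bU$.
Then $0=ss'-s's$ lies in $s(aU+bU)-s'(aU+bU)$, so $(s-s'X_1)(a+bX_2)$ has a zero in $U^2$ by~\eqref{eq:test}.
Hence $f(s)=f(s')$ or $f(a)=-f(b)$.
\end{proof}

\begin{theorem}\label{thm:classification}
Up to isomorphism of the target, the RAC homomorphisms from an algebraically closed field $\FF$ are the quotient maps $\FF\to\FF/\cO^\times$ and $\FF\to\FF/(1+\fm)$, where $(\cO,\fm)$ is a valuation ring of $\FF$.
\end{theorem}
\begin{proof}
Let $f$ be RAC, and take $B$ and $\cO$ from the proof of Proposition~\ref{prop:ball}.
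If $a\in\cO\setminus B$ and $x\in B$, then~\eqref{eq:prime} applied to $a\cdot(x/a)$ gives $x/a\in B$; hence $a\in\cO^\times$.
Therefore $B=\cO$ or $B=\fm$.
Now $\theta(x)\in\cO$ precisely when $x\in\cO^\times$, and $\theta(x)=(x-1)^2/x$.
So $U=\theta^{-1}(B)$ equals $\cO^\times$ or $1+\fm$ respectively, and Proposition~\ref{prop:stringent} identifies $f$ with the quotient map.

The converse is known~\cite[Section 3.1]{MaxwellSmith}, and we recall the standard direct argument.
Let $U$ be one of the two groups, and let $wU$ be a root of the push-forward of a non-zero $p\in\FF[X]$.
If $w=0$ then $p(0)=0$.
Otherwise, after rescaling $X$ and $p$, we may assume that $w=1$ and
\[
p=\sum_ic_iX^i=\prod_j(\alpha_jX-\beta_j)\,,\qquad \alpha_j,\beta_j\in\cO\,,\quad 1\in\{\alpha_j,\beta_j\}\,.
\]
The reduction $\bar p$ modulo $\fm$ is non-zero, and $0\in\sum_i c_iU$.
If $U=\cO^\times$, this relation shows that $\bar p$ has at least two terms, and hence so does one of its factors.
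If $U=1+\fm$, it shows that $\bar p$ vanishes at $1$, and hence so does one of its factors.
In either case, the corresponding root $\beta_j/\alpha_j$ of $p$ lies in $U$.
\end{proof}

In particular, Theorem~\ref{thm:main} contains the classical lifting theorem and its refinement to leading terms, in every characteristic and for value groups of every rank.

\section{Further questions}\label{sec:questions}

For each $\bb\notin f(V(I))$, our proof produces a polynomial $p\in I$ whose push-forward does not have $\bb$ as a root.
We have made no attempt to keep its degree small, and both the substitution $\theta$ and the Nullstellensatz may increase it.

\begin{question}
For a prime ideal $I$, what is the best bound on the least degree of such a polynomial in terms of $n$ and the degree of $V(I)$?
How does it differ between valuations and fine valuations?
\end{question}

\end{document}
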